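\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathrm{T}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\term}[1]{\textup{\textbf{#1}}}

\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\begin{document}

\title[A short proof of the complexity theorem]{A short proof of the complexity theorem for the Novelli--Pak--Stoyanovskii algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann and Sulzgruber showed that the average running time of a Novelli--Pak--Stoyanovskii algorithm is determined by the distribution of its output. We give a short proof. If the entries are independent exponential random variables, then the expected number of exchanges equals the expected increase of a linear function of the entries, and this increase can be read off from the input and the output.
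\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

At the heart of the Novelli--Pak--Stoyanovskii proof \cite{NPS} of the hook-length formula \cite{FRT} lies an algorithm that sorts a filling of a Young diagram by exchanging adjacent entries. The cells may be processed in the order prescribed by any standard Young tableau. Krattenthaler and M\"uller conjectured that the average number of exchanges, called the complexity, is the same for the row-wise and the column-wise order. Neumann and Sulzgruber \cite{NS} proved more generally that two orders with the same output distribution have the same complexity.

Their proof follows in parallel the sorting of two tableaux that differ by a transposition. It deduces that a given entry is exchanged equally often with each larger one, and from this obtains a recursion for the numbers of such exchanges (see also \cite[Chapter~1]{Neu}). For the column-wise order Sulzgruber \cite{Sul} shortened the first step by means of an invariance lemma, solved the recursion, and gave bijective proofs which again rest on that lemma. Asymptotic results are due to Schneider and Sulzgruber \cite{SS}.

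Our proof needs no comparison of two runs, no exchange numbers and no recursion. Weight each entry by its distance from the top left corner and add up. An exchange of $a<b$ increases this sum by $b-a$. If the entries are independent and exponentially distributed with mean one, then by lack of memory the excess $b-a$ is one on average. So in expectation the weighted sum counts the exchanges. The tools are familiar: potential functions are standard in the analysis of algorithms \cite{Tar}, and independent real entries have been used in the study of jeu de taquin, for instance by Romik and \'Sniady \cite{RS}. To our knowledge the present argument is new.

Section~\ref{sec.alg} describes the algorithm and Section~\ref{sec.comp} defines its complexity. The proof is given in Section~\ref{sec.proof}. The rest of the paper is not needed for it: Section~\ref{sec.drop} treats the companion theorem of \cite{NS} on the drop function by a short count, and Section~\ref{sec.rem} contains two remarks and an example.

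\section{The Novelli--Pak--Stoyanovskii algorithm}\label{sec.alg}

This section fixes notation and records the standard properties of the algorithm, which we allow to act on real entries.

Let $\lambda$ be a partition of $n$, viewed as the set of cells $\{(i,j):i\geq1,\ 1\leq j\leq\lambda_i\}$. A cell $x=(i,j)$ has \term{height} $\hgt(x)=i+j-2$, and we write $N^+(x)=\{(i+1,j),(i,j+1)\}\cap\lambda$. A \term{filling} is an injective map $F:\lambda\to(0,\infty)$. It is \term{ordered} at $x$ if $F(x)<F(y)$ for all $y\in N^+(x)$. A \term{tableau} is a filling with entries $1,\dots,n$, and a \term{standard Young tableau} is a tableau that is ordered at every cell. These form the sets $\T(\lambda)$ and $\SYT(\lambda)$.

Fix $U\in\SYT(\lambda)$ and put $x_s=U^{-1}(s)$ and $D_s=\{x_s,\dots,x_n\}$, with $D_{n+1}=\emptyset$. As $U$ is standard, $N^+(x)\subseteq D_{s+1}$ for all $x\in D_s$.

\begin{defn}[Novelli--Pak--Stoyanovskii algorithm]\label{def.nps}
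The algorithm with order $U$ sorts a filling $F$ in \term{rounds} $s=n,n-1,\dots,1$. In round $s$ the entry $b$ of the cell $x_s$ \term{drops}: while the filling is not ordered at the cell $y$ currently holding $b$, we exchange $b$ with the least entry in $N^+(y)$. We write $\varphi_U(F)$ for the output and $r_U(F)$ for the total number of exchanges.
\end{defn}

Consider the filling at the start of round $s$. Put $y_0=x_s$, let $y_i$ be the cell of $N^+(y_{i-1})$ with the least entry, and let $a_i$ be that entry. Continue until $N^+(y_\ell)=\emptyset$. We call $y_0,\dots,y_\ell$ the \term{path} of the round. Note that it extends to a corner of $\lambda$ even if $b$ stops earlier.

\begin{lem}\label{lem.round}
For every filling $F$ and every round $s$ the following hold.
\begin{enumerate}
\item[(i)] The dropping entry is $b=F(x_s)$, whereas the path and $a_1,\dots,a_\ell$ depend only on $F(x_{s+1}),\dots,F(x_n)$.
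\item[(ii)] We have $a_1<\dots<a_\ell$, and the round consists of exchanging $b$, in turn, with those $a_i$ that are less than $b$.
\item[(iii)] After the round the filling is ordered at every cell of $D_s$.
\end{enumerate}
\end{lem}

\begin{proof}
The earlier rounds read and move only entries in $D_{s+1}$, which gives (i). By induction the filling is ordered on $D_{s+1}$ when round $s$ starts, so the $a_i$ increase. When $b$ is in $y_{i-1}$ it is compared with $a_i$, which gives (ii). Hence no cell of $D_{s+1}$ has its entry decreased during the round, and each cell that $b$ leaves receives the least entry of its neighbours in $N^+$. Thus at all times the only cell of $D_s$ at which the filling can fail to be ordered is the one holding $b$. This gives (iii).
\end{proof}

In particular $\varphi_U$ maps $\T(\lambda)$ to $\SYT(\lambda)$. The proof also shows that each exchange is made at the unordered cell $x_t$ with largest $t$, so Definition~\ref{def.nps} agrees with the definition in \cite{NS}.

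\section{Complexity and the distribution of the output}\label{sec.comp}

We now define the two quantities that the theorem relates.

\begin{defn}[Complexity, distribution vector]
The \term{complexity} of the algorithm with order $U$ is
\[
C(U)=\frac1{n!}\sum_{T\in\T(\lambda)}r_U(T).
\]
Its \term{distribution vector} is $Z_U=(z_U(W))_{W\in\SYT(\lambda)}$, where $z_U(W)$ is the number of $T\in\T(\lambda)$ with $\varphi_U(T)=W$.
\end{defn}

The \term{column-wise} order numbers the cells one column after another from left to right, each from top to bottom. The \term{row-wise} order does the same with the roles of rows and columns reversed.

\begin{rem}\label{rem.uniform}
For the column-wise order, Novelli, Pak and Stoyanovskii \cite{NPS} proved that $z_U(W)=n!/|\SYT(\lambda)|$ for every $\lambda$ and every $W\in\SYT(\lambda)$. By transposing the diagram, the same holds for the row-wise order. As in \cite{NS}, this fact serves only to check that these two orders satisfy the hypothesis of the complexity theorem.
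\end{rem}

\section{The proof}\label{sec.proof}

Define the \term{potential} of a filling $F$ by
\[
\Phi(F)=\sum_{x\in\lambda}\hgt(x)F(x).
\]
An exchange of two entries $a<b$ increases the height of $b$ by one and decreases that of $a$ by one, so it increases $\Phi$ by $b-a$.

Let $X$ be the random filling whose entries are independent with density $e^{-t}$ on $(0,\infty)$. Its entries are almost surely distinct.

\begin{prop}\label{prop.potential}
For every $U\in\SYT(\lambda)$ we have
\[
\E\,r_U(X)=\E\,\Phi(\varphi_U(X))-\E\,\Phi(X).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem.round}(ii), the number of exchanges in round $s$ and the increase of $\Phi$ in round $s$ are, respectively,
\[
\sum_{i=1}^{\ell}\mathbf 1_{\{b>a_i\}}
\qquad\text{and}\qquad
\sum_{i=1}^{\ell}(b-a_i)\,\mathbf 1_{\{b>a_i\}}.
\]
Condition on $X(x_{s+1}),\dots,X(x_n)$. By Lemma~\ref{lem.round}(i) this fixes $\ell$ and the $a_i$, while $b=X(x_s)$ still has density $e^{-t}$. Since
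\[
\int_a^\infty e^{-t}\,dt=e^{-a}=\int_a^\infty(t-a)\,e^{-t}\,dt
\qquad\text{for all }a>0,
\]
the two sums have the same expectation. Now add over all rounds.
\end{proof}

It remains to return to tableaux. Let $\xi_1<\dots<\xi_n$ be the entries of $X$ in increasing order and put $w_k=\E\,\xi_k$. These numbers are finite and depend only on $n$ and $k$.

\begin{thm}[Complexity formula]\label{thm.formula}
Let $\lambda$ be a partition of $n$ and $U\in\SYT(\lambda)$. Then
\begin{equation}\label{eq.formula}
C(U)=\sum_{W\in\SYT(\lambda)}\frac{z_U(W)}{n!}\sum_{x\in\lambda}\hgt(x)\,w_{W(x)}\;-\;\sum_{x\in\lambda}\hgt(x).
\end{equation}
\end{thm}

\begin{proof}
Define the tableau $T$ by $X(x)=\xi_{T(x)}$. Permuting the cells changes neither the law of $X$ nor the vector $(\xi_1,\dots,\xi_n)$, so $T$ is uniform on $\T(\lambda)$ and independent of this vector. The algorithm only compares entries. Therefore $r_U(X)=r_U(T)$, and $\varphi_U(X)$ has the entry $\xi_{W(x)}$ in the cell $x$, where $W=\varphi_U(T)$. As $\E\,X(x)=1$, the three expectations in Proposition~\ref{prop.potential} are the three terms of \eqref{eq.formula}.
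\end{proof}

The main result of Neumann and Sulzgruber \cite[Corollary~4.5]{NS} follows.

\begin{cor}[Complexity Theorem]\label{cor.main}
Let $\lambda$ be a partition of $n$ and $U,V\in\SYT(\lambda)$. If $Z_U=Z_V$, then $C(U)=C(V)$. This applies in particular to the row-wise and the column-wise order, as conjectured by Krattenthaler and M\"uller.
\end{cor}

\begin{proof}
The right-hand side of \eqref{eq.formula} involves $U$ only through $Z_U$. The last assertion follows from Remark~\ref{rem.uniform}.
\end{proof}

The values of the $w_k$ played no role. They are classical \cite{Ren}:
\begin{equation}\label{eq.w}
w_k=\frac1n+\frac1{n-1}+\dots+\frac1{n-k+1}.
\end{equation}
For the column-wise order, \eqref{eq.formula} thus becomes the formula of Sulzgruber \cite[Theorem~2.4]{Sul}, and the harmonic numbers in it are explained as expected order statistics.

\section{Where the entries drop}\label{sec.drop}

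The \term{drop function} $d_U(k,x)$ counts the tableaux for which the entry $k$ is in the cell $x$ at the end of the round in which it drops. Neumann and Sulzgruber showed that it, too, depends only on $Z_U$ \cite[Corollary~5.4]{NS}. This is contained in the following formula, which is due to Sulzgruber for the column-wise order \cite[Theorems~2.2 and~3.1]{Sul}. Again it suffices to look at one round at a time.

\begin{thm}[Drop function]\label{thm.drop}
Let $\lambda$ be a partition of $n$, $U\in\SYT(\lambda)$, $x\in\lambda$ and $1\leq k\leq n$. Then
\[
(n-k+1)\,d_U(k,x)=\sum_{W\in\SYT(\lambda),\ W(x)\geq k}z_U(W).
\]
\end{thm}

\begin{proof}
In each round put $a_0=0$ and $a_{\ell+1}=\infty$. Call the round \term{critical} if $x=y_i$ and $a_i<k\leq a_{i+1}$ for some $0\leq i\leq\ell$. By Lemma~\ref{lem.round}(ii), $d_U(k,x)$ counts the pairs $(T,s)$ for which round $s$ is critical and $T(x_s)=k$.

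Now follow the entry of $x$, regarding it as $0$ before round $U(x)$. It changes only in rounds with $x=y_i$ for some $i$, and then it passes from $a_i$ to the median of $a_i,b,a_{i+1}$. So it never decreases, and it passes from below $k$ to at least $k$ exactly in a critical round with $b\geq k$. Hence the right-hand side counts the pairs $(T,s)$ for which round $s$ is critical and $T(x_s)\geq k$.

Fix $s$ and group the tableaux into classes by the relative order of their entries outside $x_s$. Each class contains one tableau for each value of $T(x_s)$. Its members undergo exchanges at the same cells before round $s$ and have the same path in round $s$. The $n-k+1$ members with $T(x_s)\geq k$ also have the entries $1,\dots,k-1$ in the same cells, so round $s$ is critical for all of them or for none. Exactly one of them has $T(x_s)=k$. Summing over the classes and over $s$ proves the claim.
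\end{proof}

\section{Remarks}\label{sec.rem}

Although we did not need exchange numbers, their properties are quickly recovered.

\begin{rem}
For $a<b$ let $m_U(a,b)$ count the tableaux for which $a$ and $b$ are exchanged, that is, for which $a$ lies on the path of the round in which $b$ drops. In a class from the last proof, $a$ lies on the path of round $s$ either for all members with $T(x_s)>a$ or for none. Hence $m_U(a,b)=m_U(a)$ does not depend on $b$, as first shown in \cite[Proposition~4.1]{NS}. Counting the steps of $b$ away from and towards the top left corner, as in \cite{NS}, then yields the recursion of \cite[Theorem~4.4]{NS}:
\[
\sum_{a<b}m_U(a)-(n-b)\,m_U(b)=\sum_{T\in\T(\lambda)}\Big(\hgt\big(\varphi_U(T)^{-1}(b)\big)-\hgt\big(T^{-1}(b)\big)\Big),
\]
where $m_U(n)=0$.
\end{rem}

Very little about Young diagrams was used.

\begin{rem}
The algorithm makes sense on any finite poset, with $N^+(x)$ the set of elements covering $x$ and $U$ a linear extension (see \cite{RN}). The proofs of Lemma~\ref{lem.round} and Theorem~\ref{thm.drop} apply unchanged. So does that of Theorem~\ref{thm.formula}, provided there is a function $\hgt$ that increases by one along every cover relation. This includes the skew and shifted shapes mentioned in \cite[Section~6]{NS}.
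\end{rem}

We close by checking the formula in a small case.

\begin{ex}[The square with four cells]
Let $\lambda=(2,2)$. By \eqref{eq.w} we have $(w_2,w_3,w_4)=(\frac7{12},\frac{13}{12},\frac{25}{12})$. Both standard Young tableaux have $2$ and $3$ at height one and $4$ at height two, so \eqref{eq.formula} gives
\[
C(U)=w_2+w_3+2w_4-4=\frac{11}6.
\]
Directly, rounds $4,3,2,1$ make on average $0$, $\frac12$, $\frac13$ and $1$ exchanges, which also add up to $\frac{11}6$.
\end{ex}

\end{document}
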